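\documentclass[reqno,12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{lmodern,amsmath,amssymb}
\usepackage[margin=2.7cm]{geometry}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{Remark}[Theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\bC}{\mathbb{C}}
\newcommand{\bE}{\mathbb{E}}
\newcommand{\bH}{\mathbb{H}}
\newcommand{\bI}{\mathbb{I}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bT}{\mathbb{T}}
\newcommand{\bV}{\mathbb{V}}
\newcommand{\bW}{\mathbb{W}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cX}{\mathcal{X}}

\begin{document}

\title[A short proof of global bifurcation]{A short proof of global bifurcation for elliptic systems with system and domain symmetries}
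\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{global bifurcation, symmetric elliptic systems, equivariant degree, Euler ring}
\subjclass[2020]{Primary 35B32; Secondary 35J47, 35B06, 47H11}

\begin{abstract}
We give a short proof of Stefaniak's theorem on global bifurcation from a possibly degenerate constant solution of a symmetric elliptic system. By passing to orbit spaces we show that the nonzero equivariant degree of the potential can be cancelled, at the price of forgetting the symmetry of the system. This replaces the computation of the bifurcation index in the Euler ring of a product of tori. The local analysis reduces to one estimate, which also shows that the additional hypothesis of the theorem, (N1) or (N2), can be dropped.
\end{abstract}

\maketitle

\section{Introduction}

This paper concerns continua of weak solutions $u\colon M\to\bR^p$ of the system
\begin{equation}\label{eq:sys}
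-\Delta_M u=\nabla_uF(u,\lambda)\ \text{ in } M\setminus\partial M,\qquad \partial_\nu u=0\ \text{ on }\partial M,
\end{equation}
where $M$ is a compact Riemannian manifold whose boundary may be empty. A compact Lie group $G$ with maximal torus $T^l$ acts on $M$, and $F$ is invariant under a torus $T^r$ acting on $\bR^p$. The origin is a critical point of $F(\cdot,\lambda)$. It may be degenerate and its Brouwer index may vanish, but its $T^r$-equivariant gradient degree is nonzero. The hypotheses are listed in Subsection~\ref{subsec:setting}.

The use of a degree to obtain global branches goes back to Rabinowitz \cite{Rab71}. Degrees for equivariant gradient maps were constructed by Dancer \cite{Dancer} for the circle and by G\k{e}ba \cite{Geba} for compact Lie groups; an infinite-dimensional version is due to Rybicki \cite{Ryb}. Go{\l}\k{e}biewska, Kluczenko and Stefaniak \cite{GKS} applied this theory to degenerate systems on balls and spheres, assuming a nonzero Brouwer degree. Go{\l}\k{e}biewska, Rybicki and Stefaniak \cite{GRS} treated Newtonian systems assuming only a nonzero $S^1$-degree. For \eqref{eq:sys}, Stefaniak \cite[Theorems~3.5 and~3.7]{Ste} proved global bifurcation at every nonzero level at which the nonconstant part of the kernel of the linearization is a nontrivial $T^l$-representation or has odd dimension. He assumes in addition that (N1) the origin is nondegenerate, or (N2) all $G$-invariant eigenfunctions of $\Delta_M$ are constant.

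The difficulty is that the jump of the degree at such a level is a product $a\star b$ in the Euler ring $U(T^r\times T^l)$, and the factor $a$, the degree of $\nabla_uF$, can be a zero divisor. In \cite{Ste} this product is expanded. The kernel is decomposed into irreducible representations of $T^r\times T^l$, intersections of subgroups of this torus are analysed with the help of the Smith normal form, and a surviving term is found in each of several cases.

We do not expand the product. Instead we prove a cancellation rule (Lemma~\ref{lem:cancel}): if $a\in U(T^r)$ is nonzero and $a\star b$ vanishes, then the restriction of $b$ to $T^l$ vanishes, whatever $b$ is. The reason is that dividing a space by $T^l$ commutes with multiplying it by a $T^r$-space. After the cancellation it only remains to compare two $T^l$-representations, one contained in the other.

The second simplification is analytic. The gradient of the functional maps constant functions to constant functions, regardless of any symmetry. The mean value formula then gives an estimate which both locates the possible bifurcation levels and factors the degree by a straight-line homotopy (Lemma~\ref{lem:local}). It replaces the equivariant implicit function theorem and the splitting of the degree taken in \cite{Ste} from \cite{GKS,GRS}, and it needs neither (N1) nor (N2). We also do not need the invertibility of the degrees of linear maps, or a degree in infinite dimensions. From degree theory we use only the basic properties of G\k{e}ba's degree, and no result of \cite{Ste} is assumed.

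The remaining ingredients are known, and we prove them for completeness. Formula \eqref{eq:mult} and Lemma~\ref{lem:sphere} are due to L\'opez Garza and Rybicki \cite{GarRyb}. Lemma~\ref{lem:sum} is the argument of Rabinowitz, applied to Galerkin approximations as in \cite{Ryb}.

Section~\ref{sec:prelim} contains the cancellation rule and the properties of the degree. The problem is set up in Subsection~\ref{subsec:setting}, and the main result, Theorem~\ref{thm:main}, is proved in Subsection~\ref{subsec:global}. In Subsection~\ref{subsec:symmetric} we recover the applications to symmetric spaces given in \cite{Ste}.

\section{Preliminaries}\label{sec:prelim}

Subgroups are always closed, and the trivial group counts as a torus. In this section representations are real, orthogonal and finite-dimensional. We write $B_\rho(\bV)$ for the open ball of radius $\rho$ about $0$ in $\bV$.

\subsection{Euler ring of a torus}

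We recall the definition from \cite[Section~IV.1]{tD}. For a torus $T$, the Euler ring $U(T)$ is the free abelian group on the symbols $[T/H]$, where $H$ runs over the subgroups of $T$. A finite $T$-CW complex $X$, for instance a compact smooth $T$-manifold \cite{Illman}, has a class $[X]\in U(T)$, to which each cell $T/H\times D^k$ contributes $(-1)^k[T/H]$. This class, also written $\chi_T(X^+)$, is independent of the cell structure. The product is given by $[X]\star[Y]=[X\times Y]$, the unit is $\bI=[T/T]$, and the zero is denoted by $\Theta$. A homomorphism $T'\to T$ induces a ring homomorphism $U(T)\to U(T')$, $[X]\mapsto[X]$.

If all points of $X$ have the same isotropy group $H$, then counting cells gives
\begin{equation}\label{eq:onetype}
[X]=\chi(X/T)\,[T/H],
\end{equation}
where $\chi$ is the ordinary Euler characteristic. A torus of positive dimension has $\chi=0$. Hence the additive map $\chi\colon U(T)\to\bZ$, $[X]\mapsto\chi(X)$, reads off the coefficient of $\bI$. For the same reason, since the orbit space of $T/H\times T/K$ is the torus $T/HK$, formula \eqref{eq:onetype} gives
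\begin{equation}\label{eq:mult}
[T/H]\star[T/K]=
\begin{cases}
[T/(H\cap K)]&\text{if } HK=T,\\
\Theta&\text{otherwise.}
\end{cases}
\end{equation}

Let $\Gamma$ and $S$ be tori. We regard $U(\Gamma)$ as a subring of $U(\Gamma\times S)$ by letting $S$ act trivially, and we write $b|_S\in U(S)$ for the restriction of $b\in U(\Gamma\times S)$ to $S$.

\begin{Lemma}\label{lem:cancel}
Let $a\in U(\Gamma)\setminus\{\Theta\}$ and $b\in U(\Gamma\times S)$. If $a\star b=\Theta$, then $b|_S=\Theta$.
\end{Lemma}

\begin{proof}
Fix a subgroup $L\subset S$. Define an additive map $Q\colon U(\Gamma\times S)\to U(\Gamma)$ by setting, for an orbit $X$ of $\Gamma\times S$,
\[
Q[X]=
\begin{cases}
[X/S]&\text{if the points of $X$ have $S$-isotropy group $L$,}\\
\Theta&\text{otherwise.}
\end{cases}
\]
The same formula then holds for every finite $(\Gamma\times S)$-CW complex $X$ with a single $S$-isotropy group, because the quotients of its cells are the $\Gamma$-cells of $X/S$. We apply it to $\Gamma/H\times X$, where $X$ is an orbit. Since $(\Gamma/H\times X)/S=\Gamma/H\times(X/S)$, we find that $Q$ is $U(\Gamma)$-linear. Therefore $a\star Q(b)=\Theta$.

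Write $a=\sum_H a_H[\Gamma/H]$ and let $H$ be maximal under inclusion with $a_H\ne0$. Suppose that $a_{H'}\ne0$ and $[\Gamma/H']\star[\Gamma/K]=[\Gamma/H]$. By \eqref{eq:mult}, $H'\cap K=H$ and $H'K=\Gamma$. Maximality gives $H'=H\subset K$, and so $K=\Gamma$. Thus the coefficient of $[\Gamma/H]$ in $a\star Q(b)$ is $a_H\,\chi(Q(b))$, whence $\chi(Q(b))=0$.

By \eqref{eq:onetype} for the group $S$, the number $\chi(Q(b))$ is the coefficient of $[S/L]$ in $b|_S$. As $L$ was arbitrary, $b|_S=\Theta$.
\end{proof}

\subsection{The degree}

Let $\bV$ be a $T$-representation, let $\Omega\subset\bV$ be open, bounded and invariant, and let $f$ be the gradient of an invariant $C^1$ function, with no zeros on $\partial\Omega$. G\k{e}ba's degree $\deg^\nabla_T(f,\Omega)\in U(T)$ is a signed count of the critical orbits of a generic approximation of this function. It has the following properties; see \cite{Geba,Ryb}, and \cite{GolRyb} for (D3).

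\begin{enumerate}
\item[(D1)] If the zeros of $f$ in $\Omega$ lie in the union of disjoint open invariant sets $\Omega_1,\Omega_2\subset\Omega$, possibly empty, then $\deg^\nabla_T(f,\Omega)=\deg^\nabla_T(f,\Omega_1)+\deg^\nabla_T(f,\Omega_2)$.
\item[(D2)] Let $f_t$, $t\in[t_0,t_1]$, be a continuous family of equivariant gradients with no zeros on the relative boundary of a bounded, relatively open, invariant set $\Omega\subset\bV\times[t_0,t_1]$. Then $\deg^\nabla_T(f_t,\Omega_t)$ does not depend on $t$, where $\Omega_t=\{v:(v,t)\in\Omega\}$.
\item[(D3)] $\deg^\nabla_T(f_1\times f_2,\Omega_1\times\Omega_2)=\deg^\nabla_T(f_1,\Omega_1)\star\deg^\nabla_T(f_2,\Omega_2)$.
\item[(D4)] An equivariant self-adjoint isomorphism of $\bV$ with negative spectral subspace $\bW$ has degree $d(\bW):=\bI-[\partial B_1(\bW)]$ on each ball $B_\rho(\bV)$.
\end{enumerate}
If $T=\Gamma\times S$ and $S$ acts trivially, then the $T$-degree and the $\Gamma$-degree count the same orbits, so they agree under the inclusion $U(\Gamma)\subset U(T)$. Note also that $d$, by its definition, commutes with restriction to a subtorus.

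Every $T$-representation $\bW$ is a sum of trivial lines and of planes rotated through nontrivial characters of $T$. Let $H_1,\dots,H_q$ be the kernels of these characters, one for each plane. They have codimension one. Put $m_H(\bW)=\#\{i:H_i=H\}$.

\begin{Lemma}\label{lem:sphere}
The coefficient of $\bI$ in $d(\bW)$ is $(-1)^{\dim\bW}$. If $H$ has codimension one, then the coefficient of $[T/H]$ is $-(-1)^{\dim\bW}m_H(\bW)$.
\end{Lemma}

\begin{proof}
The unit sphere of a trivial line consists of two fixed points, and that of the $i$-th plane is $T/H_i$. By (D3) and (D4),
$d(\bW)=(-1)^{\dim\bW}\prod_{i=1}^q(\bI-[T/H_i])$.
Codimensions add in a nonzero product \eqref{eq:mult}, so products of two or more classes $[T/H_i]$ do not affect the stated coefficients.
\end{proof}

\section{Main result}

\subsection{Setting and assumptions}\label{subsec:setting}

We consider \eqref{eq:sys} under the hypotheses of \cite{Ste}.
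\begin{enumerate}
\item[(B1)] A compact Lie group $G$ acts smoothly by isometries on the compact Riemannian manifold $M$.
\item[(B2)] A torus $T^r$ acts orthogonally on $\bR^p$.
\item[(B3)] $F\in C^2(\bR^p\times\bR,\bR)$, each $F(\cdot,\lambda)$ is $T^r$-invariant, and $|\nabla_u^2F(u,\lambda)|\le C(1+|u|^{s-1})$ locally uniformly in $\lambda$. Here $s\ge1$, and $s<(\dim M+2)/(\dim M-2)$ if $\dim M\ge3$.
\item[(B4)] $\nabla_uF(0,\lambda)=0$ for all $\lambda$.
\item[(B5)] $\nabla^2_uF(0,\lambda)=\lambda A$ for all $\lambda$, with a fixed symmetric matrix $A$.
\item[(B6)] For some $\delta>0$ and all $\lambda\ne0$, the origin is the only zero of $\nabla_uF(\cdot,\lambda)$ in $B_\delta(\bR^p)$, and
\[
a(\lambda):=\deg^\nabla_{T^r}\bigl(\nabla_uF(\cdot,\lambda),B_\delta(\bR^p)\bigr)\ne\Theta.
\]
\end{enumerate}
By (D2), $a(\lambda)$ depends only on the sign of $\lambda$. We fix a maximal torus $T^l\subset G$ and put $\bT=T^r\times T^l$. We take $M$ connected, which is no restriction for the main theorem (see Remark~\ref{rem:connected}), and normalize its measure to have total mass one.

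The torus $\bT$ acts orthogonally on $\bH=H^1(M,\bR^p)$, with inner product $\int_M(\nabla u\cdot\nabla v+u\cdot v)$, by $((\tau,g)u)(x)=\tau u(g^{-1}x)$. The weak solutions of \eqref{eq:sys} are the critical points of the invariant functional
\[
\Psi(u,\lambda)=\int_M\Bigl(F(u,\lambda)-\tfrac12|\nabla u|^2\Bigr).
\]
By (B3) and the compact embedding $H^1\subset L^{s+1}$, the functional is twice differentiable in $u$, the maps $\nabla_u\Psi$ and $\nabla^2_u\Psi$ are continuous in $(u,\lambda)$, and $\nabla_u\Psi(u,\lambda)=K(u,\lambda)-u$ with $K$ completely continuous; see \cite[Appendix~B]{Rab86}. In particular, closed bounded sets of solutions are compact. The constant functions form an isometric copy $\bH_0$ of $\bR^p$, and
\begin{equation}\label{eq:const}
\nabla_u\Psi(c,\lambda)=\nabla_uF(c,\lambda)\in\bH_0\qquad\text{for }c\in\bH_0.
\end{equation}
Indeed, the inner product of either side with $v\in\bH$ is $\int_M\nabla_uF(c,\lambda)\cdot v$. The sign of $\Psi$ was chosen so that \eqref{eq:const} is exactly the map in (B6).

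For eigenvalues $\alpha$ of $A$ and $\beta$ of $-\Delta_M$ (with the Neumann condition), let $\bV_A(\alpha)$ and $\bV_{-\Delta_M}(\beta)$ be the eigenspaces. Then $\bH$ is the orthogonal Hilbert sum of the finite-dimensional invariant subspaces $\bE(\alpha,\beta)=\bV_A(\alpha)\otimes\bV_{-\Delta_M}(\beta)$, and $L_\lambda:=\nabla^2_u\Psi(0,\lambda)$ satisfies
\begin{equation}\label{eq:spectrum}
L_\lambda=\frac{\lambda\alpha-\beta}{1+\beta}\,\mathrm{Id}\quad\text{on }\bE(\alpha,\beta).
\end{equation}
The set $\Lambda=\{0\}\cup\{\beta/\alpha:\alpha\ne0\}$ has finitely many points in each bounded interval. For $n\ge0$ put
\[
\bH_n=\bigoplus_{\beta\le n}\bE(\alpha,\beta),\qquad
\cW_n(\lambda)=\bigoplus_{0<\beta\le n,\ \beta>\lambda\alpha}\bE(\alpha,\beta),\qquad
\cV(\lambda)=\bigoplus_{0<\beta=\lambda\alpha}\bE(\alpha,\beta),
\]
the sums running over pairs $(\alpha,\beta)$. Let $P_n$ be the orthogonal projection onto $\bH_n$. The gradient of $\Psi(\cdot,\lambda)|_{\bH_n}$ is $f_n(\cdot,\lambda):=P_n\nabla_u\Psi(\cdot,\lambda)|_{\bH_n}$.

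\subsection{Global bifurcations}\label{subsec:global}

Let $\cT=\{0\}\times\bR$, and let $\cN$ be the set of solutions $(u,\lambda)$ with $u\ne0$. Denote by $\cC(\lambda_0)$ the connected component of $(0,\lambda_0)$ in $\overline{\cN}\cup\{(0,\lambda_0)\}$; as usual, the line $\cT$ itself is not adjoined. We call $(0,\lambda_0)$ a \emph{global bifurcation point} if $\cC(\lambda_0)$ is unbounded or contains a second point of $\cT$.

We first describe the problem near a trivial solution whose level is not in $\Lambda$.

\begin{Lemma}\label{lem:local}
Let $\lambda\notin\Lambda$. For all sufficiently small $\rho>0$ the following holds.
\begin{enumerate}
\item There is no $(u,\lambda')\in\cN$ with $\|u\|\le\rho$ and $|\lambda'-\lambda|\le\rho$.
\item For every $n$, the origin is the only zero of $f_n(\cdot,\lambda)$ with $\|u\|\le\rho$, and
\[
D_n(\lambda):=\deg^\nabla_{\bT}\bigl(f_n(\cdot,\lambda),B_\rho(\bH_n)\bigr)=a(\lambda)\star d(\cW_n(\lambda)).
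\]
\end{enumerate}
\end{Lemma}

\begin{proof}
Put $P=\mathrm{Id}-P_0$ and write $u=c+w$ with $c=P_0u$ and $w=Pu$. By \eqref{eq:const} we have $P\nabla_u\Psi(c,\lambda')=0$, so
\[
P\nabla_u\Psi(u,\lambda')-L_\lambda w=P\int_0^1\bigl(\nabla_u^2\Psi(c+tw,\lambda')-L_\lambda\bigr)w\,dt.
\]
By \eqref{eq:spectrum}, $L_\lambda$ is an isomorphism of $\bH_0^\perp$. Since $\nabla^2_u\Psi$ is continuous, for small $\rho<\min\{\delta,|\lambda|\}$ we obtain
\begin{equation}\label{eq:estimate}
\|P\nabla_u\Psi(u,\lambda')-L_\lambda w\|\le\tfrac12\|L_\lambda w\|\qquad\text{if }\|u\|\le\rho,\ |\lambda'-\lambda|\le\rho.
\end{equation}
A solution in this range therefore has $w=0$, and then $c=0$ by \eqref{eq:const} and (B6). This proves (1).

On $\bH_n$ consider the homotopy of equivariant gradients
\[
h_t(u)=(1-t)f_n(u,\lambda)+t\bigl(\nabla_uF(c,\lambda)+L_\lambda w\bigr),\qquad t\in[0,1].
\]
We have $Ph_t(u)=L_\lambda w+(1-t)P_n(P\nabla_u\Psi(u,\lambda)-L_\lambda w)$. If $\|u\|\le\rho$ and $h_t(u)=0$, then \eqref{eq:estimate} gives $w=0$. Hence $0=h_t(u)=\nabla_uF(c,\lambda)$, and $c=0$. Since $h_1$ is a product map and $\cW_n(\lambda)$ is the negative spectral subspace of its second factor, (2) follows from (D1)--(D4).
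\end{proof}

The next lemma is the Rabinowitz alternative in the form we need.

\begin{Lemma}\label{lem:sum}
Let $\lambda_0\in\Lambda$ and suppose that $\cC(\lambda_0)$ is bounded. Then $\cC(\lambda_0)\cap\cT=\{0\}\times\Lambda_0$ for a finite set $\Lambda_0\subset\Lambda$. If $\varepsilon>0$ and each point of $\Lambda_0$ is at distance greater than $2\varepsilon$ from all other points of $\Lambda$, then for all large $n$
\begin{equation}\label{eq:sum}
\sum_{\lambda\in\Lambda_0}\bigl(D_n(\lambda+\varepsilon)-D_n(\lambda-\varepsilon)\bigr)=\Theta.
\end{equation}
\end{Lemma}

\begin{proof}
By Lemma~\ref{lem:local}(1), the set $Z=\cN\cup(\{0\}\times\Lambda)$ is closed, hence locally compact, and $\cC(\lambda_0)$ is a compact component of it. This gives the first claim. A compact component of a locally compact metric space has arbitrarily small compact open neighbourhoods; this is Whyburn's separation lemma, cf.\ \cite{Rab71}. So there is a compact, relatively open set $Z_0\subset Z$ with $Z_0\cap\cT=\{0\}\times\Lambda_0$. Replacing $Z_0$ by $\bT Z_0$, we make it invariant.

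Put $J=\Lambda_0+[-\varepsilon,\varepsilon]$ and $J'=\overline{\bR\setminus J}$. Let $\Omega$ be the open $\eta$-neighbourhood of the compact set $Z_0\cup(\{0\}\times J)$, with $\eta$ so small that $\overline\Omega$ misses the closed set $Z\setminus Z_0$. Choose $\rho\in(0,\eta)$ so small that Lemma~\ref{lem:local} applies at the points of $\partial J$ and that $\|u\|>\rho$ on the compact set $Z_0\cap(\bH\times J')$. Set $\Omega'=\{(u,\lambda)\in\Omega:\|u\|>\rho\}$. All solutions in $\overline\Omega$ lie in $Z_0\cup\cT$, so there are none in the closed bounded set
\[
Y=\bigl(\partial\Omega\cap(\bH\times J)\bigr)\cup\bigl(\partial\Omega'\cap(\bH\times J')\bigr).
\]
For large $n$ the map $f_n$ has no zeros in $Y$ either. Otherwise a sequence $(u_n,\lambda_n)\in Y$ with $u_n=P_nK(u_n,\lambda_n)$ and $n\to\infty$ would accumulate at a solution in $Y$.

For such $n$ and $\lambda\in J'$ put $g(\lambda)=\deg^\nabla_\bT(f_n(\cdot,\lambda),\Omega'_\lambda\cap\bH_n)$. By (D2), $g$ is constant on each component of $J'$, and it vanishes for large $|\lambda|$. Hence $\sum_{\lambda\in\Lambda_0}(g(\lambda+\varepsilon)-g(\lambda-\varepsilon))=\Theta$. For $\lambda\in\partial J$, property (D1) gives
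\[
g(\lambda)+D_n(\lambda)=\deg^\nabla_\bT\bigl(f_n(\cdot,\lambda),\Omega_\lambda\cap\bH_n\bigr).
\]
By (D2) the right-hand side has the same value at both ends of each component of $J$, and \eqref{eq:sum} follows.
\end{proof}

We can now prove the main result.

\begin{Theorem}\label{thm:main}
Assume \textnormal{(B1)--(B6)}. Let $\lambda_0=\beta/\alpha$, where $\alpha$ and $\beta$ are nonzero eigenvalues of $A$ and $-\Delta_M$, respectively. If $\bV_{-\Delta_M}(\beta)$ is a nontrivial $T^l$-representation, or if $\dim\cV(\lambda_0)$ is odd, then $(0,\lambda_0)$ is a global bifurcation point.
\end{Theorem}

\begin{proof}
Suppose not. Then Lemma~\ref{lem:sum} applies with $\Lambda_0=\{\lambda_0\}$. Take $\varepsilon$ and $n$ as there, with $\cV(\lambda_0)\subset\bH_n$, and put $\cW_\pm=\cW_n(\lambda_0\pm\varepsilon)$. Since $0\in\Lambda$, the numbers $\lambda_0\pm\varepsilon$ have the sign of $\lambda_0$. By Lemma~\ref{lem:local}(2), formula \eqref{eq:sum} reads
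\[
a(\lambda_0)\star\bigl(d(\cW_+)-d(\cW_-)\bigr)=\Theta.
\]
By (B6) and Lemma~\ref{lem:cancel}, $d(\cW_+)=d(\cW_-)$ in $U(T^l)$. By Lemma~\ref{lem:sphere}, the $T^l$-representations $\cW_+$ and $\cW_-$ have dimensions of the same parity and contain the same number of nontrivial planes. But one of them is the direct sum of the other and $\cV(\lambda_0)$. Thus $\cV(\lambda_0)$ has even dimension and $T^l$ acts trivially on it. Since $\cV(\lambda_0)\supset\bE(\alpha,\beta)$ contains a copy of the $T^l$-representation $\bV_{-\Delta_M}(\beta)$, this contradicts either hypothesis.
\end{proof}

\begin{Remark}
Theorem~\ref{thm:main} contains \cite[Theorems~3.5 and~3.7]{Ste}, where (N1) or (N2) is also required. It shows as well that in the local--global alternative \cite[Theorem~3.9]{Ste} the global case always occurs, and at the level $\lambda_0$ itself.
\end{Remark}

\begin{Remark}\label{rem:connected}
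The theorem for disconnected $M$ follows. The torus $T^l$ preserves each component of $M$, and $\bV_{-\Delta_M}(\beta)$ and $\cV(\lambda_0)$ are direct sums over the components. Hence some component satisfies the hypothesis at the level $\lambda_0$, with $G=T^l$. By (B4), solutions on that component extend by zero to solutions on $M$.
\end{Remark}

\subsection{Elliptic systems on a symmetric space}\label{subsec:symmetric}

We finish by checking that the same lemmas give \cite[Theorems~3.14 and~3.16]{Ste}. Here we follow the highest weight argument of \cite{Ste,Ste2}.

Let $G$ be connected and semisimple, and let $M=G/H$ be a compact symmetric space with the metric induced by an $\mathrm{Ad}$-invariant inner product. By the weights of a real representation we mean those of its complexification. The operator $-\Delta_M$ is the Casimir operator. It acts on an irreducible representation with highest weight $\nu$ as $|\nu+\varrho|^2-|\varrho|^2$, where $\varrho$ is half the sum of the positive roots, and every weight $\nu'$ of that representation satisfies $|\nu'+\varrho|\le|\nu+\varrho|$; see \cite{Helgason} and \cite[Sections~13.4 and~22.3]{Hum}. For an eigenvalue $\beta>0$ let $\nu_\beta$ be the highest weight of an irreducible summand of $\bV_{-\Delta_M}(\beta)\otimes\bC$. It follows that $\nu_\beta\ne0$ and that $\nu_\beta$ is not a weight of $\bV_{-\Delta_M}(\beta')$ for $\beta'<\beta$. Consider the condition
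\begin{enumerate}
\item[(E)] each $\bV_A(\alpha)$ has a $T^r$-weight $\mu_\alpha$ which occurs in no other eigenspace of $A$.
\end{enumerate}

\begin{Theorem}
Let $M=G/H$ be as above, assume \textnormal{(B1)--(B6)}, and let $\lambda_0\in\Lambda\setminus\{0\}$. Then $(0,\lambda_0)$ is a global bifurcation point, and no nontrivial solution near it is $G$-invariant. If moreover $\det A\ne0$ and \textnormal{(E)} holds, then $\cC(\lambda_0)$ is unbounded, and so is $\cC(0)$ when $p$ is odd.
\end{Theorem}

\begin{proof}
Theorem~\ref{thm:main} applies because $\nu_\beta\ne0$. A $G$-invariant function is constant, and (B6) excludes nonzero constant solutions near $(0,\lambda_0)$.

Now assume $\det A\ne0$ and (E). Computing $a(\lambda)$ by linearization, we get $D_n(\lambda)=d(\cX(\lambda))$, where $\cX(\lambda)$ is the sum of the spaces $\bE(\alpha,\beta)\subset\bH_n$ with $\beta>\lambda\alpha$, now including $\beta=0$. Put $\sigma(\lambda)=(-1)^{\dim\cX(\lambda)}$.

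Suppose that $\cC(\lambda_0)$ is bounded. Let $\lambda_*=\beta/\alpha\ne0$ be an element of $\Lambda_0$ of largest modulus, take $n\ge\beta$ large, and let $m(\lambda)$ be the multiplicity of the weight $\theta=(\mu_\alpha,\nu_\beta)$ in $\cX(\lambda)$. Thus $m(\lambda)=m_{\ker\theta}(\cX(\lambda))$. By \eqref{eq:sum} and Lemma~\ref{lem:sphere}, the jumps of $\sigma$ across the points of $\Lambda_0$ add up to zero, and so do those of $\sigma m$. The same is then true of $\sigma\cdot(m-m_0)$, where $m_0$ is the multiplicity of $\theta$ in $\bH_n$.

The weight $\theta$ occurs in $\bE(\alpha,\beta)$, and otherwise only in spaces $\bE(\alpha,\beta')$ with $\beta'>\beta$. Every $\lambda\in\Lambda_0\pm\varepsilon$ other than $\lambda_*+\varepsilon\operatorname{sign}\alpha$ satisfies $\lambda\alpha<\beta$, so $m(\lambda)=m_0$. At the remaining point $\bE(\alpha,\beta)$ is missing from $\cX(\lambda)$, so $m(\lambda)<m_0$. Hence $\sigma\cdot(m-m_0)$ has exactly one nonzero jump, a contradiction.

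Finally, if $\cC(0)$ is bounded, then the corresponding set $\Lambda_0$ is $\{0\}$ by what we have just proved, and \eqref{eq:sum} gives $\sigma(\varepsilon)=\sigma(-\varepsilon)$. Since $\dim\cX(\varepsilon)+\dim\cX(-\varepsilon)=p+2\dim\cW_n(0)$, the number $p$ is even.
\end{proof}

\end{document}
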